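# Sharp window sizes for traffic flow densities in Poisson transport networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nodes of an inhomogeneous Poisson process in a $d$-dimensional domain of size $s$ send traffic along a directed cone navigation or along the radial spanning tree. Hirsch, Jahnel, Keeler and Patterson computed the asymptotic traffic flow density in windows much wider than the fluctuations of the routes. For positive Lipschitz intensities we determine the exact range of their formulas. In expectation they hold for every window radius $1\le g(s)=o(s)$. In probability they hold if and only if $g(s)$ is of larger order than $s^{1/2}$ for $d=2$, $(s/\log s)^{1/2}$ for $d=3$, and $s^{1/(d-1)}$ for $d\ge4$. Below this threshold the density vanishes in probability. Mere continuity of the intensity does not suffice.

## 1. Introduction and main results

When every node of a large network emits traffic that other nodes must relay, one wants to predict the load near a given location. Hirsch, Jahnel, Keeler and Patterson [10, Theorems 2 and 4] averaged the load over the links crossing a window of radius $g(s)$ in a domain of size $s$. They found its limit for general navigations, assuming that a link density exists and that all routes stay within distance $h(s)=o(g(s))$ of straight lines. They verified this for the directed spanning tree in a cube with Lipschitz intensity, where their proof gives $h(s)=s^{1-1/(64d)}$.

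Since routes fluctuate diffusively, no better bound on $h$ can take that approach below $g(s)=\sqrt s$. Theorems 2 and 3 below remove the condition $h=o(g)$ for the standard Poisson navigations and cover all window sizes.

The directed and radial spanning trees are due to Baccelli and Bordenave [1]. General navigations are studied in [3], and inhomogeneous planar ones in [2]. Coupier, Saha, Sarkar and Tran [5] built a renewal structure in the plane and proved convergence to the Brownian web. Garcia-Sanchez extended the renewal structure to all dimensions [7] and bounded the fluctuation exponent of the homogeneous radial spanning tree by $1/2+\varepsilon$ [8]. Deviations of single routes are treated in [9], and the sizes of planar drainage basins in [15].

### 1.1. Directed networks

Let $d\ge2$ and let $D\subset\mathbb R^d$ be open, bounded and convex. Let $\lambda$ be Lipschitz on $D$ with $\inf_D\lambda>0$, and let $\mu\ge0$ be bounded and continuous on $D$. Both are set to zero outside $D$. The nodes form a Poisson process $X^{(s)}$ with intensity $\lambda(\cdot/s)$, and a node $y$ emits traffic at rate $\mu^{(s)}(y)=\mu(y/s)$. We write $\|\cdot\|$ for the Euclidean norm.

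**Definition 1.** For $0<\theta\le\pi/2$, let $C_\theta$ be the open cone of half-angle $\theta$ around $e_1$. The *cone navigation* sends $y$ to the nearest node $\mathcal A(y)$ in $y+C_\theta$, with $\mathcal A(y)=y$ if there is none. The case $\theta=\pi/2$ is the directed spanning tree.

The *trajectory* of $y$ consists of $y$ and its iterated successors. The *traffic flow* $\Delta(z)$ is the total rate of the nodes whose trajectory contains $z$. Fix $x\in D$ and any function $1\le g(s)=o(s)$. The window is
$$I_s(x)=\{y:\ y_1=sx_1,\ \|y-sx\|\le g(s)\},$$
and $|I_s(x)|$ is its $(d-1)$-dimensional measure. Let $\Xi_s(x)$ be the set of nodes $y$ whose link $[y,\mathcal A(y)]$ meets the window. As in [10], the *traffic flow density* is
$$\Phi_s(x)=\frac{\sum_{y\in\Xi_s(x)}\Delta(y)}{s\,\mathbb E\#\Xi_s(x)}.$$
With $v_\theta$ the volume of $\{w\in C_\theta:\|w\|\le1\}$, put
$$\lambda_{\mathcal A}(x)=\lambda(x)^{1-1/d}\int_{C_\theta}w_1e^{-v_\theta\|w\|^d}dw,\qquad F(x)=\int_{-\infty}^0(\lambda\mu)(x+re_1)\,dr .$$
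The critical radius is
$$g_c(s)=\begin{cases}s^{1/2},&d=2,\\ (s/\log s)^{1/2},&d=3,\\ s^{1/(d-1)},&d\ge4.\end{cases}$$

**Theorem 2.** *For every cone navigation, the following hold as $s\to\infty$.*

1. *$\mathbb E\#\Xi_s(x)/|I_s(x)|\to\lambda_{\mathcal A}(x)$ and $\mathbb E\Phi_s(x)\to F(x)/\lambda_{\mathcal A}(x)$.*
2. *If $F(x)>0$, then $\Phi_s(x)\to F(x)/\lambda_{\mathcal A}(x)$ in probability if and only if $g(s)/g_c(s)\to\infty$.*
3. *If $F(x)>0$, then $\Phi_s(x)\to0$ in probability if and only if $g(s)/g_c(s)\to0$.*

Intuitively, trajectories resemble coalescing random walks in dimension $d-1$. By Bramson and Griffeath [4], such walks have density of order $g_c(s)^{1-d}$ at time $s$. Almost all traffic therefore travels on a set of links of this density, and a window sees the mean only if it contains many of them.

### 1.2. Radial networks

Now let $o\in D$ and $x\in D\setminus\{o\}$. In the *radial spanning tree*, $\mathcal A(y)$ is the point nearest to $y$ among those of $X^{(s)}\cup\{o\}$ with norm less than $\|y\|$. The window is the cap $I_s(x)=\{y:\|y\|=s\|x\|,\ \|y-sx\|\le g(s)\}$. Define $\Xi_s$ and $\Phi_s$ as before, take $\theta=\pi/2$ in $\lambda_{\mathcal A}$, and put
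$$F(x)=\|x\|^{1-d}\int_{\|x\|}^\infty(\lambda\mu)(rx/\|x\|)\,r^{d-1}dr .$$

**Theorem 3.** *With these definitions, all three assertions of Theorem 2 hold for the radial spanning tree.*

### 1.3. Regularity of the intensity

The abstract theorems of [10] allow continuous intensities. In Theorem 2, however, the Lipschitz assumption cannot be replaced by continuity, even for almost macroscopic windows.

**Proposition 4.** *Let $d=2$, $\theta=\pi/2$, $D=(-1,1)^2$, $x=o$, $\mu=1$ and $\log^3s\le g(s)=o(s)$. There are a continuous $\lambda:D\to[1,2]$ and $s_n\to\infty$ such that $\Phi_{s_n}(x)\to\infty$ in probability.*

### 1.4. Conjectures for critical windows

If $g/g_c$ has a positive finite limit, we expect $\Phi_s(x)$ to converge in law. The limit should be a functional of the Brownian web for $d=2$ and infinitely divisible for $d\ge3$. We do not prove this, nor do we address the bounded-range conjectures of [10].

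## 2. Proofs of Theorems 2 and 3

Throughout, $s$ is large, and $c,C$ are positive constants independent of $s$. A quantity is *negligible* if it is $O(s^{-k})$ for every $k$. Node counts have polynomial moments, so events of negligible probability contribute negligibly to the expectations below.

Put $\ell=\log^2s$ and $I=I_s(x)$. Let $b(r)$ be $\sqrt r$, $\log r$ or $1$ according as $d=2$, $d=3$ or $d\ge4$, and put $A_s=s/b(s)=g_c(s)^{d-1}$. We use the Mecke formula $\mathbb E\sum_{y\in X}f(y,X)=\int\mathbb Ef(y,X\cup\{y\})\Lambda(dy)$ for a Poisson process with intensity measure $\Lambda$, and its multivariate form [11].

### 2.1. A common model

In the directed case, put $\Sigma=\mathbb R^{d-1}$, $t(y)=y_1-sx_1$ and $\bar y=(y_2,\dots,y_d)$. In the radial case, let $\Sigma$ be the sphere of radius $R=s\|x\|$, and put
$$t(y)=R\log(R/\|y\|),\qquad \bar y=Ry/\|y\|.$$
We identify $y$ with $(t(y),\bar y)\in M=\mathbb R\times\Sigma$ and call $t(y)$ its *level*. The space $M$ carries the product measure $dy$ and the ambient Euclidean distance $|y-z|$. Let $e$ be the unit vector in the level direction. The window is a ball of radius $g$ in $\{0\}\times\Sigma$, with centre $(0,\xi_0)$. A *symmetry* is a level shift composed with an isometry of $\Sigma$.

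The successor of $y$ minimises a function $\rho(y,\cdot)$ over the nodes in a set $K(y)$. In the directed case, $K(y)=y+C_\theta$ and $\rho(y,z)=|z-y|$. In the radial case, $K(y)=\{t>t(y)\}$ and, with $\tau=t(z)-t(y)$,
$$\rho(y,z)^2=R^2\|z-y\|^2/\|y\|^2=R^2(1-e^{-\tau/R})^2+e^{-\tau/R}|\bar z-\bar y|^2 .$$
We replace this $\rho$ by $\max(\rho,|z-y|/2)$, which affects only links of length at least $cs$. In both cases, $K$ and $\rho$ are invariant under symmetries, and for $z\in K(y)$,
$$K(z)\subset K(y),\qquad \tfrac12|z-y|\le\rho(y,z)\le|z-y|.$$

Put $S(y,r)=\{z\in K(y):\rho(y,z)<r\}$. The *search region* of a link $(y,z)$ is $S(y,\rho(y,z))$; it contains no node. We write $\Gamma$ for a trajectory stopped at its first vertex of nonnegative level, and $H(\Gamma)$ for the union of its search regions. The notation $\Gamma\to I$ means that its last link, drawn in the original coordinates, meets $I$.

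Next we remove the boundary. Suppose the axis $\mathbb R\times\{\xi_0\}$ enters $sD$ at level $st_0<0$. For a small fixed $\varepsilon>0$, let $\mathcal Z=\{|\bar y-\xi_0|\le3\varepsilon s,\ t\le\varepsilon s\}$. By convexity,
$$sD\cap\mathcal Z=U\cap\mathcal Z,\qquad U=\{y:t(y)>\omega(\bar y)\},$$
for a $C$-Lipschitz function $\omega:\Sigma\to[2st_0,st_0/2]$. On this set the intensity with respect to $dy$ is $\lambda(y/s)$, multiplied by $(\|y\|/R)^d$ in the radial case. Extend it to a $C/s$-Lipschitz function $a:M\to[a_-,a_+]$, where $a_\pm>0$ do not depend on $s$.

Let $X$ be a Poisson process on $M$ with intensity $a$ that agrees with $X^{(s)}$ on $U\cap\mathcal Z$. Its *sources* are its nodes in
$$V=U\cap\{t<0,\ |\bar y-\xi_0|\le2\varepsilon s\}.$$
Let $T=T(X)$ be the total rate of the sources with $\Gamma\to I$. The function $f(\tau)=1_{(t_0,0)}(\tau)\,(a\mu^{(s)})(s\tau,\xi_0)$ does not depend on $s$, and $\int f=F(x)$ in both cases.

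### 2.2. Deduction of the theorems

Let $\mathbb P^0_y$ be the law of the trajectory in $X$ started at $y\in M$. Define a measure on pairs $(\Gamma,\Gamma')$ by
$$\mathbf Q=\int_V\int_V\mathbb P_y^0\otimes\mathbb P^0_{y'}\,dy\,dy'.$$
A *contact* is a point of $(\Gamma\cap H(\Gamma'))\cup(\Gamma'\cap H(\Gamma))$. The next five results are proved in Section 3. They hold along any sequence $s\to\infty$.

**Proposition 5.** *We have $\mathbb E\#\Xi_s(x)/|I|\to\lambda_{\mathcal A}(x)$ and $\mathbb E\big|\sum_{y\in\Xi_s(x)}\Delta(y)-T\big|=o(s|I|)$.*

**Proposition 6.** *We have $\mathbb ET=(F(x)+o(1))s|I|$. The sources of level at least $-\delta s$ contribute at most $C\delta s|I|$.*

**Proposition 7.** *Let $d\ge3$. Then $\mathbf Q(\Gamma\to I,\ \text{contact})\le Cs^2|I|A_s$. If $g=o(\sqrt s)$, then also*
$$\mathbf Q(\Gamma\to I,\ \Gamma'\to I,\ \text{contact})=o(s^2|I|A_s).$$

**Proposition 8.** *Let $g=O(\sqrt s)$ and $0<\delta<|t_0|$. Let $\mathcal N_\delta$ be the number of distinct last links of trajectories $\Gamma\to I$ from sources of level below $-\delta s$. Then $\mathbb E\mathcal N_\delta\le C_\delta|I|/A_s$.*

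**Proposition 9.** *Let $d=2$ and $F(x)>0$. If $g/\sqrt s\to\infty$, then $T/\mathbb ET\to1$ in probability. If $g/\sqrt s\to g_0\in(0,\infty)$, then $\liminf\mathbb P(T\ge2\mathbb ET)>0$.*

*Proof of Theorems 2 and 3.* Assertion 1 follows from Propositions 5 and 6. Let $F(x)>0$. Passing to subsequences, assume $g/g_c\to g_0\in[0,\infty]$. We must show that $T/\mathbb ET$ tends in probability to $0$ if $g_0=0$, to $1$ if $g_0=\infty$, and to neither otherwise.

**Small windows.** If $g_0=0$, then $\mathbb P(\mathcal N_\delta>0)\to0$. On $\{\mathcal N_\delta=0\}$ only sources of level at least $-\delta s$ contribute, and their mean contribution is at most $C\delta\,\mathbb ET$. Letting $\delta\to0$ gives $T/\mathbb ET\to0$. By Proposition 9, we may now assume $d\ge3$.

**Large windows.** Sample $\Gamma$ from the probability measure
$$(\mathbb ET)^{-1}\int_V1\{\Gamma\to I\}\,\mathbb P_y^0(d\Gamma)\,a(y)\mu^{(s)}(y)\,dy .$$
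Take an independent copy $\tilde X$ of $X$ and put $X^*=\Gamma\cup(\tilde X\setminus H(\Gamma))$. Given a trajectory, the other nodes are Poisson outside its search regions. By the Mecke formula, $X^*$ therefore has the law of $X$ biased by $T$, and $\Gamma$ starts at a contributing source chosen proportionally to its rate.

A source of $\tilde X$ whose $\tilde X$-trajectory has no contact with $\Gamma$ belongs to $X^*$, keeps its trajectory, and does not use a vertex of $\Gamma$. Let $n_1$ count the sources of $\tilde X$ with a contact, and $n_2$ those among them that contribute to $T(\tilde X)$. Let $\Delta^*$ be the traffic on the last link of $\Gamma$ in $X^*$. Then
$$\Delta^*-Cn_2\le T(X^*)-T(\tilde X)\le C(\#\Gamma+n_1).\tag{1}$$
Proposition 7 gives $\mathbb En_1\le CsA_s$, and (4) below gives $\mathbb E\#\Gamma\le Cs$. Hence
$$\frac{\operatorname{Var}T}{(\mathbb ET)^2}=\frac{\mathbb ET(X^*)-\mathbb ET}{\mathbb ET}\le\frac{CA_s}{|I|}.\tag{2}$$
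This settles the case $g_0=\infty$.

**Critical windows.** Let $0<g_0<\infty$. By (2) and the Paley–Zygmund inequality, $T/\mathbb ET$ does not tend to $0$. Suppose it tends to $1$. It then converges in $L^1$, so $T(X^*)/\mathbb ET\to1$ in probability. Proposition 7 gives $\mathbb En_2=o(\mathbb ET)$, and (1) forces $\Delta^*/\mathbb ET\to0$ in probability.

On the other hand, $\mathbb P(\Delta^*\le\eta\,\mathbb ET)\,\mathbb ET$ is the mean traffic through $I$ on links that carry at most $\eta\,\mathbb ET$. Therefore
$$\mathbb P(\Delta^*\le\eta\,\mathbb ET)\le\eta\,\mathbb E\mathcal N_\delta+C\delta\le C_\delta\eta+C\delta .$$
Choosing $\delta$ and then $\eta$ small gives a contradiction. ∎

## 3. Proofs of the propositions

We first cut trajectories into the steps of a Markov chain and estimate its kernel.

### 3.1. Renewals

The scheme of good steps followed by renewal events comes from [5, 7, 8]. We give a self-contained version for inhomogeneous intensities. In this subsection the intensity measure is $\Lambda(dy)=a1_{U'}dy$, where $U'\in\{M,U\}$ and $a:M\to[a_-,a_+]$ need only be measurable.

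For a trajectory $x_0=y\in U',x_1,\dots$, put $r_i=\rho(x_i,x_{i+1})$ and $H_n=\bigcup_{i<n}S(x_i,r_i)$. By the Mecke formula, $(x_1,\dots,x_n)$ has density $e^{-\Lambda(H_n)}\prod_{i=1}^n a(x_i)$ on the sequences in $U'$ with $x_{i+1}\in K(x_i)$ and no vertex in $H_n$. Given these vertices, the other nodes are Poisson outside $H_n$. In particular, the variables $\Lambda(H_{n+1}\setminus H_n)$ are independent standard exponentials.

For a constant $\kappa$, call $n\ge1$ *good* if $H_n\cap K(x_n)\subset S(x_n,\kappa)$. Call it a *renewal* if also $r_n\ge\kappa$. Let $\mathbb P_y$ be $\mathbb P_y^0$ conditioned on $r_0\ge\kappa$.

At a renewal, all that is known about $K(x_n)$ is that $S(x_n,\kappa)$ is empty. So the continuation has law $\mathbb P_{x_n}$, and its renewals are the later renewals of the whole trajectory. Thus $Y_0=y$ and the renewal points $Y_1,Y_2,\dots$ cut the trajectory into *blocks*. Under $\mathbb P_y$ they form a Markov chain, whose transition density we denote by $p$. Under $\mathbb P^0_y$ only the first block has a different law.

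If $\sigma$ is the first renewal, the *size* of the first block is
$$\beta=\sigma+\operatorname{vol}(H_\sigma\cap U')+2\sum_{i<\sigma}r_i .$$
Its vertices and search regions lie within distance $\beta$ of $y$. Write $\beta_k$ for the size of the block starting at $Y_k$.

**Lemma 10.** *One can choose $\kappa$ so that, under both $\mathbb P^0_y$ and $\mathbb P_y$,*
$$\mathbb Ee^{c\beta}\le C,\qquad \mathbb E[e^{c\beta};Y_1\in dz]\le C\,dz .$$
*In particular, $p(y,z)\le Ce^{-c|y-z|}$. For each sufficiently large constant $L$, we have $p(y,z)\ge c_L$ whenever $|z-y-Le|\le1$.*

*Proof.* Fix $R_0\ge1$. To each step with $r_i\ge R_0$, attach the tube
$$\{w:\ r_i/4<t(w)-t(x_i)<r_i/2,\ |\bar w-\bar x_i|<c_0R_0\}.$$
For a small constant $c_0\le1/8$, it lies in $S(x_i,r_i)\cap U'$. The tubes are disjoint: if those of $i<j$ met, then $|x_j-x_i|<r_i$, so $x_j\in S(x_i,r_i)$. Hence, with $C$ independent of $R_0$,
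$$\sum_{i<n}r_i1\{r_i\ge R_0\}\le CR_0^{1-d}\Lambda(H_n).\tag{3}$$

Outside an event of probability $e^{-cn}$ we have $\Lambda(H_n)\le2n$. Then $\sum_{i<n}|x_{i+1}-x_i|\le C_1n$, by (3) with $R_0=1$. The probability that this length bound holds while $t(x_n)-t(y)\le\eta n$ is at most
$$\Big(a_+e^{C_1+1}\int_{t(z)>t(y)}e^{-|z-y|-(t(z)-t(y))/\eta}dz\Big)^n\le(C\eta)^n .$$
Fix $\eta$ so that this is at most $e^{-n}$. Then fix $R_0$ so that (3) is at most $\eta n/100$ when $\Lambda(H_n)\le2n$.

Suppose that $n$ is large, $\Lambda(H_n)\le2n$ and $t(x_n)-t(y)>\eta n$. The interval $[t(y),t(y)+\eta n]$ contains at least $\eta n/(5R_0)$ disjoint intervals $[\tau,\tau+4R_0)$. Discard those that meet $[t(x_i),t(x_i)+2r_i]$ for some $i<n$ with $r_i\ge R_0$; there are at most $3\eta n/(100R_0)$ of them. Also discard those containing more than $N_0=20R_0/\eta$ of the levels $t(x_i)$, $i<n$. At least $\eta n/(10R_0)$ intervals remain.

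For a remaining interval, let $x_j$ be the first vertex of level at least $\tau+2R_0$. Then $r_{j-1}<R_0$, so $t(x_j)$ lies in the interval. If $i<j$ and $S(x_i,r_i)$ meets $K(x_j)$, then $r_i<R_0$ and $t(x_i)\ge\tau$. Thus $x_i$ is joined to $x_j$ by at most $N_0$ links of length at most $2R_0$. So $j$ is good if $\kappa=2R_0(N_0+1)+5$.

Hence there are $cn$ good indices up to $n$, except with probability $Ce^{-cn}$. Each good index is a renewal with conditional probability at least $c$. Therefore $\sigma$, and with it $\sigma+\Lambda(H_\sigma)$, has an exponential tail. By (3), $\beta\le C(\sigma+\Lambda(H_\sigma))$, which proves the first bound.

Given $x_0,\dots,x_{n-1}$, the density of $x_n$ is at most $a_+e^{-\Lambda(H_n\setminus H_{n-1})}$. For small $c'$, Cauchy–Schwarz therefore gives
$$\mathbb E[e^{c'(\sigma+\Lambda(H_\sigma))};Y_1\in dz]\le a_+\sum_{n\ge1}\mathbb E[e^{c'(n+\Lambda(H_{n-1}))};\sigma\ge n-1]\,dz\le C\,dz .$$
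Conditioning on $r_0\ge\kappa$ costs a constant factor.

Finally, let $|z-y-Le|\le1$ with $L$ large. Then $z\in K(y)\cap U'$ and $\rho(y,z)\ge\kappa$. At bounded distances $\rho(y,\cdot)=|\cdot-y|+O(1/s)$, so $S(y,\rho(y,z))\cap K(z)$ lies within distance $4$ of $z$. Thus the single link $(y,z)$ is a possible block, and its density is at least $c_L$. ∎

By Chernoff bounds,
$$\mathbb P\big(t(Y_n)-t(Y_0)\le cn\ \text{ or }\ \beta_0+\dots+\beta_{n-1}\ge Cn\big)\le Ce^{-cn}.\tag{4}$$
Call a trajectory *tame* if its first $s^2$ blocks have size at most $\ell$, and any $n\ge\ell$ consecutive ones among them have total size at most $Cn$ and gain at least $cn$ in level. Tameness fails with negligible probability. On a tame trajectory, a stretch within these blocks that gains $O(\ell)$ in level has $O(\ell)$ vertices and length $O(\ell)$.

### 3.2. Kernel estimates

Now let $U'=M$ and let $a$ be $C/s$-Lipschitz. Under $\mathbb P_y$ the first block has density
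$$w_a=\prod_{i=1}^na(x_i)\,\exp\Big(-\int_{(H_n\cup S(x_n,\kappa))\setminus S(y,\kappa)}a\Big)$$
on a set of sequences that does not depend on $a$. Comparing logarithms, for a constant $\alpha\in[a_-,a_+]$ we get
$$|w_a-w_\alpha|\le C\beta^2\big(|a(y)-\alpha|+s^{-1}\big)(w_a+w_\alpha).\tag{5}$$
Let $p^\alpha$ be the kernel for constant intensity $\alpha$. By Lemma 10,
$$|p(y,z)-p^\alpha(y,z)|\le C\big(|a(y)-\alpha|+s^{-1}\big)e^{-c|y-z|}.\tag{6}$$
The term $s^{-1}$ can be omitted if $a$ is constant.

By symmetry, $p^\alpha(y,z)$ depends only on $t(z)-t(y)$ and $|\bar z-\bar y|$, so it is doubly stochastic. Its mean increment is $v(\alpha)e+O(1/s)$, where the error comes from the curvature of $\Sigma$. The mean level gain $v$ is $C$-Lipschitz with values in $[c,C]$.

Let $P$ be the operator with kernel $p$, let $P^\dagger$ be its adjoint, and let $p_n$ be the $n$-step kernel. Taking $\alpha=a(z)$ in (6) gives
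$$P^\dagger1=1+O(1/s).\tag{7}$$
The *reversed chain* steps from $z$ to $y$ with density $p(y,z)/P^\dagger1(z)$. Let $\phi_r$ be the flow of the vector field $v(a(\cdot))e$.

**Lemma 11.** *For fixed $q\ge2$ and $n=O(s)$, under $\mathbb P_y$ and $\mathbb P_y^0$,*
$$\big\|\max_{k\le n}|Y_k-\phi_k(y)|\big\|_{L^q}\le C_q\sqrt n .$$
*The same holds for the reversed chain with $\phi_{-k}$.*

*Proof.* By (6), $Y_{k+1}-Y_k$ equals $v(a(Y_k))e+O(1/s)$ plus a martingale difference with bounded moments. The reversed chain has the opposite drift. The vector field is $C/s$-Lipschitz, so Burkholder's inequality and the discrete Gronwall inequality give the claim. A different first block adds $O(1)$. ∎

Let $\operatorname{dev}$ be the maximum of $|\bar z-\bar y|$ over the vertices of $\Gamma$ and its crossing point of level $0$. For $y$ in the slab $W=\{3st_0\le t<0\}$, Lemma 11 and (4) give
$$\|\operatorname{dev}\|_{L^q}\le C_q\sqrt s.\tag{8}$$

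With $\tau=|t(z)-t(y)|$, define
$$\gamma(y,z)=(1+\tau)^{-(d-1)/2}\big(1+|\bar z-\bar y|/\sqrt{1+\tau}\big)^{-2d}.$$

**Lemma 12.** *If $\tau=O(s)$, then $\sum_{n\ge1}p_n(y,z)\le C\gamma(y,z)$.*

*Proof.* We use Nash's method [13]. Put $\mathcal E(\varphi)=\iint_{|z-z'|\le1}(\varphi(z)-\varphi(z'))^2$. For $1\le r\le cs$, let $\varphi_r$ be the average of $\varphi$ over geodesic balls of radius $r$. Cut each geodesic of length at most $r$ into $\lceil r\rceil$ equal pieces. Cauchy–Schwarz and the invariance of Liouville measure under the geodesic flow give $\|\varphi-\varphi_r\|_2^2\le Cr^2\mathcal E(\varphi)$. Hence
$$\|\varphi\|_2^2\le Cr^2\mathcal E(\varphi)+Cr^{-d}\|\varphi\|_1^2 .$$

Lemma 10 gives $\int p(y,z)p(y,z')dy\ge c$ for $|z-z'|\le1$. Together with (7), this yields $\|P\varphi\|_2^2\le(1+C/s)\|\varphi\|_2^2-c\,\mathcal E(\varphi)$. So for $\|\varphi\|_1=1$, the numbers $\epsilon_n=(1+C/s)^{-2n}\|P^n\varphi\|_2^2$ satisfy $\epsilon_1\le C$ and
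$$\epsilon_{n+1}\le(1-c'r^{-2})\epsilon_n+Cr^{-d-2}.$$
Choosing $r^2=c'n/d$ for large $n$ gives $\epsilon_n\le Cn^{-d/2}$ by induction. The same argument applies to $P^\dagger$. Therefore $p_n\le Cn^{-d/2}$ for $n=O(s)$.

Write $p_n(y,z)=\int p_k(y,w)p_{n-k}(w,z)dw$ with $k=\lfloor n/2\rfloor$. The flow is bi-Lipschitz over times $O(s)$. So each $w$ is at distance at least $c|z-\phi_n(y)|$ from $\phi_k(y)$ or from $\phi_{k-n}(z)$. Apply Lemma 11 and (7) to the corresponding factor, and the uniform bound to the other. For every $q$,
$$p_n(y,z)\le C_qn^{-d/2}\big(1+|z-\phi_n(y)|/\sqrt n\big)^{-q}.$$

We may assume $t(z)\ge t(y)$. If the flow from $y$ reaches level $t(z)$ at time $n_*\asymp\tau$, then $|z-\phi_n(y)|\ge c(|n-n_*|+|\bar z-\bar y|)$. Summing over $n\le C_0s$ with $q$ large gives $C\gamma(y,z)$. For $n>C_0s$ with $C_0$ large, (4) and Cauchy–Schwarz give
$$p_n(y,z)\le C\,\mathbb E_y[e^{-c|Y_{n-1}-z|};t(Y_{n-1})\le t(z)]\le Ce^{-cn}(1+|y-z|/n)^{-2d}.$$
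These terms also sum to at most $C\gamma(y,z)$. ∎

Put $u(y)=\mathbb P_y(\Gamma\to I)$ and $u^0(y)=\mathbb P_y^0(\Gamma\to I)$ on $W$. Let $\chi(y)$ and $\chi^0(y)$ be the probabilities that this happens within the first block. Set all four functions to zero outside $W$.

On $W$ we have $u=\chi+Pu$. Since $g\ge1$, we also have $\chi,\chi^0\le C\int_Ie^{-c|\cdot-\xi|}d\xi$. Lemma 12 therefore gives
$$u,u^0\le C\int_I\gamma(\cdot,\xi)\,d\xi,\qquad \sup_\tau\int_\Sigma(u+u^0)(\tau,\xi)\,d\xi\le C|I|.\tag{9}$$
It also gives
$$\int_V\sum_{k\ge0}\mathbb P^0_y(Y_k\in dz)\,dy\le Cs\,dz\qquad\text{on }\{t\le s\}.\tag{10}$$

We also need $u$ to vary slowly. For a small constant $c_*>0$, put
$$\mathcal D(\varphi)=\iint e^{-c_*|y-z|}|\varphi(y)-\varphi(z)|\,dy\,dz.$$

**Lemma 13.** *For $n\le s$,*
$$\|p_n(y,\cdot)-p_n(y',\cdot)\|_1\le C(1+|y-y'|)(n^{-1/2}+n^2/s).$$
*Moreover, $\mathcal D(u)\le Cs^{4/5}|I|$.*

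*Proof.* First take a constant intensity $\alpha$ and $|y-y'|\le1/2$. We use the binomial argument familiar from the zero–two law [14]. Some symmetry maps $y$ to $y'$ and moves every point by at most $1/2$; on the sphere, use a rotation in one plane. Let $\mathsf S$ be composition with this symmetry. Let $\mathsf K$ average over the ball of radius $1/2$ around $\cdot+Le$. By Lemma 10,
$$P^\alpha=c\,\tfrac{1+\mathsf S}2\,\mathsf K+(1-c)\mathsf K'$$
for a Markov operator $\mathsf K'$. The operator $\mathsf S$ commutes with $P^\alpha$ and $\mathsf K$, hence with $\mathsf K'$.

Expand the $n$th power and use $\|(1-\mathsf S)(\frac{1+\mathsf S}2)^j\|_{\infty\to\infty}\le C(1+j)^{-1/2}$. Together with the triangle inequality, this gives, for all $y,y'$,
$$\|p_n^\alpha(y,\cdot)-p_n^\alpha(y',\cdot)\|_1\le C(1+|y-y'|)n^{-1/2}.\tag{11}$$
Telescoping with (6) and (7) gives
$$\int|p_n-p_n^\alpha|(y,z)\,dz\le Cn\Big(|a(y)-\alpha|+\frac ns\Big),\qquad \int|p_n-p_n^{a(z)}|(y,z)\,dy\le \frac{Cn^2}s .$$
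The first claim follows.

The function $\int e^{-c_*|y-y'|}|p^\alpha_n(y,z)-p_n^\alpha(y',z)|\,dy'$ of $(y,z)$ is invariant under symmetries. Its integral in $y$ thus equals its integral in $z$, which is $O(n^{-1/2})$ by (11). Taking $\alpha=a(z)$, we get
$$\mathcal D(P^nu)\le C(n^{-1/2}+n^2/s)\|u\|_1.$$
By (9), $\|u\|_1\le Cs|I|$. Also $\|u-Pu\|_1\le C|I|$, because $u-Pu=\chi$ on $W$ and $Pu$ has integral $O(|I|)$ outside $W$. Hence $\|u-P^nu\|_1\le Cn|I|$ by (7). Take $n=\lceil s^{2/5}\rceil$. ∎

### 3.3. Proof of Proposition 5

**Link density.** Here we use the original coordinates. There is a fixed ball $B_0\subset D$ such that $K(y)\supset sB_0$ for every node $y$ whose link meets $I$, and for all its predecessors. Take $B_0$ slightly to the right of $x$ in the directed case, and around $o$ in the radial case. For such $y$, convexity gives
$$\operatorname{vol}\{z\in K(y)\cap sD:\|z-y\|<r\}\ge cr^d,\qquad r\le\operatorname{diam}(sD).\tag{12}$$
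In particular, links to the origin can be ignored.

By the Mecke formula, write $\mathbb E\#\Xi_s(x)$ as an integral over links $(y,y+w)$. For fixed $w$, the point $y$ ranges over $I-[0,1]w$. Rotate so that the direction of travel at $x$ is $e_1$. This set has volume $(|w_1|+o(1))|I|$, and always at most $\|w\||I|$. For almost every $w$, the integrand converges uniformly on it to
$$\lambda(x)^2e^{-\lambda(x)v_\theta\|w\|^d}1_{C_\theta}(w).$$
By (12), the integrand is at most $Ce^{-c\|w\|^d}$. Dominated convergence gives the limit $\lambda_{\mathcal A}(x)$. This part uses continuity of $\lambda$, but not the Lipschitz property.

**Leaving the boundary.** Put $\operatorname{dep}(y)=t(y)-\omega(\bar y)$. This function is $C$-Lipschitz and grows at rate at least $c$ along the flow. For $\operatorname{dep}(y)\ge1$ and $q\ge4$, Lemma 11 and a union bound give
$$\mathbb P\big(\exists k\le Cs:\ |Y_k-\phi_k(y)|+\beta_k+2\kappa\ge c'(\operatorname{dep}(y)+k)\big)\le C_q\operatorname{dep}(y)^{1-q/2}.$$
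Take $c'$ small. Outside this event, these blocks explore only $U$, so they are the same in $X$ and in $X\cap U$, and $\operatorname{dep}(Y_k)\ge ck$. The bound is at most $1/2$ above some constant depth, and negligible above depth $s^{1/10}$.

By Lemma 10, the chain in $X\cap U$ can jump to that constant depth with probability at least $c$. From any point it therefore reaches depth $s^{1/10}$ within $Cs^{1/10}$ blocks with probability at least $c$. By repeated trials, it does so within distance $Cs^{1/5}$ of its start, outside a negligible event. From then on it follows the chain in $X$.

Together with (8), this has the following consequence outside a negligible event. All $X\cap U$-trajectories from $V$ have links of length at most $\ell$ and $\operatorname{dev}\le s^{2/3}$. Their search regions lie in $\mathcal Z$, so they are trajectories of the original network. No original trajectory from outside $V$ meets $I$: by (12) its links would be short, so it would visit a node of $V$ with $|\bar y-\xi_0|\ge\varepsilon s$.

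**Remaining errors.** Sources of depth at least $s^{1/10}$ have the same stopped trajectory in both networks. In either network, any other source has at most $C\ell$ links meeting $I$. If it has one, it crosses level $0$ in the window of radius $g+C\ell$. Apply (9) to this window, at the source in $X$ and at the first renewal of depth at least $s^{1/10}$ in $X\cap U$. At these levels a displacement by $Cs^{1/5}$ changes $\gamma$ by a bounded factor. So these sources contribute $O(\ell^ds^{1/10}|I|)$.

Finally, in the radial case a link may meet $I$ although both endpoints have negative level. If its length is at most $\ell$, its starting point has level at least $-C\ell^2/s$. It thus lies in a set of volume $O(\ell^{d+1}|I|/s)$. By (10), a node inserted at $z$ carries mean traffic at most
$$C+C\int_V\mathbb P^0_y(z\in H(\Gamma))\,dy\le Cs .$$
These links therefore contribute $O(\ell^{d+1}|I|)$. ∎

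### 3.4. Proof of Proposition 6

We have $\mathbb ET=\int_Va\mu^{(s)}u^0$, so the second claim follows from (9). Decomposing at the first renewal gives $\|u^0-u\|_1\le C|I|+C\mathcal D(u)=o(s|I|)$.

On the part of $W$ where $|\bar y-\xi_0|\le g+s^{2/3}$ and $|t/s-t_0|\ge\eta$, the difference $1_Va\mu^{(s)}-f(t/s)$ tends to zero uniformly. By (9), the integral of $u$ over the rest is at most $(C\eta+o(1))s|I|$. It thus suffices to prove
$$\frac1s\int f(t(y)/s)\,u(y)\,dy=(F(x)+o(1))|I|.\tag{13}$$

Let $f_1(\tau)=\int_{-\infty}^\tau f$ and $\pi(y)=f_1(t(y)/s)/v(a(y))$. This function is bounded and $C/s$-Lipschitz, and it vanishes below $W$. Hence
$$\int u\,(\pi-P^\dagger\pi)=\int\pi\,(u-Pu)=\int\pi\chi.\tag{14}$$

**Right side of (14).** Let $\alpha=a(0,\xi_0)$. Since $g=o(s)$, (5) lets us replace $a$ by $\alpha$ and $\pi$ by $F(x)/v(\alpha)$, with error $o(|I|)$. For constant intensity, integrate $\chi$ over the level $-\tau$. By symmetry, the result is $|I|$ times the probability that a block gains at least $\tau$ in level. Integrating over $\tau>0$ gives $v(\alpha)|I|$. So the right side is $(F(x)+o(1))|I|$.

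**Left side of (14).** Put $\zeta=\pi-P^\dagger\pi-s^{-1}f(t/s)$. By (7), $|\zeta|\le C/s$. We show that its local averages are smaller.

Fix $r\ge1$. Let $\eta_w(y)$ be a smooth nonnegative function of $|y-w|$, supported in $|y-w|\le r$, with integral one over $M$ and $j$th derivatives of order $r^{-d-j}$. Put
$$k(y,z)=\pi(y)p(y,z)-\pi(w)p^{a(w)}(y,z).$$
Since $p^{a(w)}$ is doubly stochastic,
$$\int\eta_w(\pi-P^\dagger\pi)=\iint k(y,z)\big(\eta_w(y)-\eta_w(z)\big)\,dy\,dz .$$
By (6), $|k(y,z)|\le Cs^{-1}(1+|y-w|)e^{-c|y-z|}$ and
$$\int k(y,z)(z-y)\,dz=\big(f_1(t(y)/s)-f_1(t(w)/s)\big)e+O(1/s).$$
Expand $\eta_w(z)$ around $y$ in the ambient space. The second-order remainder contributes $O(1/(sr))$. After integration by parts in the level, the first-order term equals $s^{-1}\int f(t/s)\eta_w+O(1/(sr))$. Thus $|\int\zeta\eta_w|\le C/(sr)$.

With $\bar u=\int u(w)\eta_w\,dw$, we obtain
$$\Big|\int\zeta u\Big|\le\frac C{sr}\|u\|_1+\frac Cs\|u-\bar u\|_1\le\frac{C|I|}r+\frac{C_r}s\mathcal D(u).$$
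Use Lemma 13, and let $s\to\infty$ and then $r\to\infty$. This proves (13). ∎

### 3.5. Proof of Proposition 7

The measure $\mathbf Q$ has polynomial mass, so pairs that are not both tame contribute negligibly. We show that, for fixed $0<\eta\le3|t_0|$,
$$\mathbf Q(\Gamma\to I,\ \text{contact at a level}\ge-\eta s)\le(C\eta+o(1))\,s^2|I|A_s.\tag{15}$$
The choice $\eta=3|t_0|$ gives the first claim.

**A first moment bound.** A contact requires blocks with $|Y_k-Y'_l|\le\beta_k+\beta_l'$. For a given block of $\Gamma$, (10) bounds the integrated number of such blocks of $\Gamma'$ by $Cs\beta_k^d$. By Lemma 10,
$$\mathbb E_z[\beta^d;\Gamma\to I]\le Ce^{-c\operatorname{dist}(z,I)}+C\int_{t(w)>t(z)}e^{-c|z-w|}u(w)\,dw .$$
Using (10) again and then (9), we get
$$\mathbf Q(\Gamma\to I,\ \text{contact at a level}\ge-\tau)\le Cs^2|I|(\tau+\ell).\tag{16}$$
This proves (15) for $d\ge4$.

**The logarithm for $d=3$.** As in the intersection theory of random walks [12], one meeting entails many further ones. Put $n=\lfloor s^{1/20}\rfloor$. For independent chains started at $z,z'$ with $|z-z'|\le\ell^2$, we claim that
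$$\sum_{1\le k,l\le n}\mathbb P(|Y_k-Y_l'|\le1)\ge c\log s.\tag{17}$$

Partition $M$ into *unit cells* of diameter at most $1$ and volume at least $c$. For dyadic $m\in[\ell^5,n/2]$, let $\nu,\nu'$ be the mean occupation measures of the two chains over the times $(m,2m]$. By Lemma 11, $\nu$ gives mass at least $m/2$ to a union of $Cm^2$ unit cells. By Lemma 13, $\|\nu-\nu'\|_1=o(m)$. Cauchy–Schwarz applied to $\min(\nu,\nu')$ gives $\sum_Q\nu(Q)\nu'(Q)\ge c$, where $Q$ runs over the unit cells. Summing over $m$ proves (17).

For an integer $j$, let $Z_j,Z_j'$ be the first renewal points above level $j$. Let $(Z,Z')=(Z_j,Z'_j)$ for the first $j\ge\lfloor-\eta s\rfloor$ with $|Z_j-Z_j'|\le\ell^2$. Functions of $(Z,Z')$ are set to zero if there is no such $j$. From $(Z,Z')$ the chains restart independently.

By tameness, a contact at a level $\tau\in[-\eta s,-\ell^2]$ implies that $Z,Z'$ exist and have level at most $\tau+C\ell<0$. By (16), the left side of (15) is therefore at most $\mathbf Q[u(Z)]+Cs^2|I|\ell^2$.

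Let
$$J=\sum_{k,l\ge1}1\{|Y_k-Y_l'|\le1,\ t(Y_k)\ge\lfloor-\eta s\rfloor\}\,u(Y_k).$$
By (9) and (10), $\mathbf Q[J]\le C\eta s^3|I|$. By (17),
$$\mathbf Q[J]\ge c\log s\;\mathbf Q[u(Z)]-\mathbf Q[\operatorname{err}(Z)],\qquad \operatorname{err}(z)=1_W(z)\,n\sum_{k\le n}\mathbb E_z|u(Y_k)-u(z)| .$$
Telescoping and (7) give $\int\operatorname{err}\le Cn^3\mathcal D(u)$. Summing over all pairs of renewal points at distance at most $\ell^2$ and using (10) and Lemma 13,
$$\mathbf Q[\operatorname{err}(Z)]\le Cs^2\ell^6n^3\mathcal D(u)=o(s^3|I|).$$
Hence $\mathbf Q[u(Z)]\le(C\eta+o(1))s^3|I|/\log s$, which proves (15).

**The second claim.** Contacts at levels at least $-\eta s$ are covered by (15). For lower contacts, repeat the proof of the first claim. Apply the Markov property to $\Gamma'$ at $Y'_{l+1}$ if $d\ge4$, and at $Z'$ if $d=3$. The requirement $\Gamma'\to I$ then gives the extra factor
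$$\sup_{t\le-\eta s/2}u\le C_\eta|I|s^{-(d-1)/2}=o(1).$$
Let $s\to\infty$ and then $\eta\to0$. ∎

### 3.6. Proof of Proposition 8

We adapt the pairing argument of Bramson and Griffeath [4]. The next lemma reduces coalescence to a question about independent trajectories.

**Lemma 14.** *Let $\mathcal X$ be a deterministic locally finite set, and let $\mathcal Y,\tilde{\mathcal Y}$ be independent Poisson processes with the same diffuse intensity measure $\Lambda$. Let $\Gamma,\Gamma'$ be the trajectories from $z,z'\in\mathcal X$ in $\mathcal X\cup\mathcal Y$, and $\tilde\Gamma'$ the trajectory from $z'$ in $\mathcal X\cup\tilde{\mathcal Y}$. Stop all three on reaching a given level, and assume they are almost surely well defined and finite. Then*
$$\mathbb P(\Gamma\cap\Gamma'\ne\emptyset)\ge\tfrac12\,\mathbb P(\tilde\Gamma'\cap H(\Gamma)\ne\emptyset).$$

*Proof.* Write $H=H(\Gamma)$. Keep $\Gamma$ and $\tilde{\mathcal Y}$, and replace $\mathcal Y$ by $(\Gamma\setminus\mathcal X)\cup(\tilde{\mathcal Y}\setminus H)$. This changes neither probability. Given the new $\mathcal Y$, the set $\tilde{\mathcal Y}\cap H$ is Poisson on $H$. Put $H'=H(\Gamma')$ and $E=\{\Gamma\cap\Gamma'\neq\emptyset\}$.

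On $E^c$ we have $\Gamma'\subset\mathcal X\cup\tilde{\mathcal Y}$. If moreover $\tilde{\mathcal Y}$ has no point in $H\cap H'$, then $\tilde\Gamma'=\Gamma'$, which avoids $H$. Therefore
$$\mathbb P(\tilde\Gamma'\cap H\ne\emptyset)\le\mathbb P(E)+\mathbb E[\Lambda(H\cap H');E^c].$$
On $E^c$, inserting a point $w\in H\cap H'$ into $\mathcal Y$ makes $w$ the first common vertex of the two trajectories. There is at most one first common vertex. By the Mecke formula, the last expectation is thus at most $\mathbb P(E)$. ∎

For $-\delta s\le\tau\le-\delta s/2$, consider the trajectories of all sources below level $-\delta s$. Let $\Pi_\tau$ be the set of their first vertices of level at least $\tau$. Put
$$\psi(z)=(1+|\bar z-\xi_0|/\sqrt s)^{-2d}.$$
Let $\Psi(z)$ be the maximum of $\psi$ over the vertices of negative level on the trajectory of $z$, or zero if there are none. Then $N_\tau=\mathbb E\sum_{z\in\Pi_\tau}\Psi(z)$ is nonincreasing and at most $Cs^d$.

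**Step 1: restarting.** Fix $\tau$, and let $\mathcal F$ be generated by the nodes of level at most $\tau+\ell$. Consider a node $z$ with level in $[\tau,\tau+\ell]$ and $|\bar z-\xi_0|\le Cs$. Let $z^+$ be the first renewal point above level $\tau+\ell$ on its trajectory. Since $K(z^+)$ lies above that level, the continuation has law $\mathbb P_{z^+}$ also given $\mathcal F$.

Let $E_z$ be the event that the trajectory stays within $C\ell$ of $z$ up to $z^+$. Call $z$ *regular* if $\mathbb P(E_z^c\mid\mathcal F)\le s^{-2d}$. By tameness and Markov's inequality, $\Pi_\tau$ coincides with an $\mathcal F$-measurable set of regular nodes outside a negligible event. For regular $z$, the bounds (8), (9) and $\psi(z)\ge cs^{-d}$ give
$$\mathbb E[\Psi(z)\mid\mathcal F]\le C\psi(z),\qquad \mathbb P(\Gamma_z\to I\mid\mathcal F)\le C_\delta|I|s^{-(d-1)/2}\psi(z),\tag{18}$$
where $\Gamma_z$ is the trajectory of $z$.

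**Step 2: pairs.** Let $\ell\le r\le\sqrt s$. We claim that, for a large constant $m$, any $m$ regular nodes within mutual distance $Cr$ contain a pair that coalesces on reaching level $\tau+3r^2$ with conditional probability at least
$$\vartheta(r)=c\,r^{3-d}/b(r^2).$$

Condition on $\mathcal F$ and run the $m$ trajectories independently. Consider the $O(r^{d+1})$ unit cells with levels in $[\tau+r^2,\tau+2r^2]$ and within transversal distance $C'r$ of the nodes. Let $n_i(Q)$ be $1_{E_{z_i}}$ times the number of renewal points of the $i$th trajectory in $Q$, and let $m_i(Q)$ be its mean.

Lemma 12 gives $m_i(Q)\le Cr^{1-d}$. Lemma 11 gives $\sum_Qm_i(Q)\ge cr^2$ if $C'$ is large. Thus
$$\sum_Q\Big(\sum_im_i(Q)\Big)^2\ge cm^2r^{3-d},\qquad\sum_i\sum_Qm_i(Q)^2\le Cmr^{3-d}.$$
For large $m$, some $i\ne j$ therefore satisfy $\mathbb EJ_0\ge cr^{3-d}$, where $J_0=\sum_Qn_i(Q)n_j(Q)$.

Lemma 12 also gives $\mathbb E[n_i(Q)n_i(Q')]\le Cr^{1-d}\gamma(Q,Q')$, with $\gamma$ evaluated at arbitrary points of the cells. Hence
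$$\mathbb EJ_0^2\le Cr^{2-2d}\sum_{Q,Q'}\gamma(Q,Q')^2\le Cr^{3-d}b(r^2).$$

Among the pairs $(w,w')$ counted by $J_0$, let $J_1$ count those whose next blocks are single links ending within distance $1$ of $w+5Le$ and $w'+Le$, respectively. By the proof of Lemma 10, $\mathbb EJ_1\ge c\,\mathbb EJ_0$. For large $L$, the endpoint of the second link lies in the search region of the first. The claim now follows from $\mathbb P(J_1>0)\ge(\mathbb EJ_1)^2/\mathbb EJ_0^2$ and Lemma 14.

**Step 3: iteration.** Partition $\Sigma$ into pieces of diameter at most $Cr$ and measure at least $cr^{d-1}$. On each piece, $\psi$ is constant up to a bounded factor. Group the nodes of $\Pi_\tau$ by piece. Using Step 2, form disjoint pairs in an $\mathcal F$-measurable way until fewer than $m$ nodes per piece remain. The unpaired nodes have total $\psi$-weight at most $C(\sqrt s/r)^{d-1}$.

The function $\Psi$ does not increase along trajectories. So each pair $(z,z')$ that coalesces lowers the sum of $\Psi$ by at least $\psi(z')$. By (18),
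$$N_{\tau+3r^2}\le N_\tau-\vartheta(r)\big(c_1N_\tau-C_1(\sqrt s/r)^{d-1}\big).$$
Put $n(r)=2C_1c_1^{-1}(\sqrt s/r)^{d-1}$. While $N_\tau\ge n(r)$, each step multiplies $N_\tau$ by at most $1-c_1\vartheta(r)/2$.

Reaching $n(\ell)$ therefore takes polylogarithmically many levels. Passing from $n(r/2)$ to $n(r)$ takes at most $Cr^2/\vartheta(r)\le Cr^{d-1}b(r^2)$ levels. Summed over dyadic scales up to $c_\delta g_c(s)$, this is less than $\delta s/4$ if $c_\delta$ is small. Hence
$$N_{-\delta s/2}\le C_\delta s^{(d-1)/2}/A_s.$$
The second bound in (18) now gives $\mathbb E\mathcal N_\delta\le C_\delta|I|/A_s$. ∎

### 3.7. Proof of Proposition 9

For the first claim we use the tube comparison of [10]. Let $T^\circ$ be the total rate of the sources with $(0,\bar y)\in I$. A source contributes to $T-T^\circ$ only if $\operatorname{dev}$ is at least the distance from $(0,\bar y)$ to the endpoints of $I$. By (8), $\mathbb E|T-T^\circ|\le Cs^{3/2}$. Since $\operatorname{Var}T^\circ\le Cs|I|$, the claim follows.

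For the second claim we recall why planar links do not cross. Suppose $[y,z]$ and $[y',z']$ cross, with $t(y)\le t(y')$. By the triangle inequality and uniqueness of successors, $z'\in K(y)$ and $z\in K(y')$ cannot both hold. In the directed case both do hold, by transitivity through the crossing point.

In the radial case the first holds, so $\|y'\|\le\|z\|$. Then $[y,z]$ contains a chord of the disc $\{\|\cdot\|\le\|z\|\}$ that separates $y'$ from $z'$. One of these two nodes lies in the smaller part of the disc, hence in the disc having the chord as diameter. It belongs to $K(y)$ and is closer to $y$ than $z$ is, a contradiction.

Let $\xi$ be the arc-length coordinate on $\Sigma$ centred at $\xi_0$. Since $F(x)>0$, we can choose $t_0<\tau_1<\tau_2<0$ and $k>0$ such that the sources in
$$B=\{s\tau_1\le t\le s\tau_2,\ |\xi|\le k\sqrt s\}$$
have total rate at least $2\mathbb ET$ with probability tending to one. Choose a positive continuous function $\varphi$ with $\varphi=2k$ on $[t_0,\tau_2]$ and $\varphi(0)=g_0/2$.

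Let $E_\pm$ be the event that the stopped trajectory from $(st_0,\pm2k\sqrt s)$ has links of length at most $\ell$, and that all its vertices satisfy
$$\tfrac34\varphi(t/s)<\pm\xi/\sqrt s<\tfrac54\varphi(t/s).$$
These two events depend on $X$ in disjoint sets, so they are independent.

By (6), the increments of $\xi(Y_j)$ after the first have conditional mean $O(1/s)$. Up to $O(1/s)$, their conditional variance is a $C$-Lipschitz function of $a(Y_j)$ with values in $[c,C]$. They have bounded exponential moments. By Lemma 11, both the level and the predictable quadratic variation are deterministic up to $o(s)$.

We apply the martingale functional central limit theorem [6, Theorem 7.1.4]: if the maximal jumps vanish in $L^2$ and the predictable quadratic variation, whose jumps vanish, converges to a continuous deterministic clock, then the limit is Brownian motion with that clock. Thus every subsequence has a further subsequence along which $\xi/\sqrt s$, as a function of $t/s$, converges to Brownian motion with a bi-Lipschitz clock. This law has full support among continuous paths with the given starting point. Hence $\liminf\mathbb P(E_+\cap E_-)>0$.

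On $E_+\cap E_-$, every tame trajectory from $B$ is trapped between the two trajectories, so it crosses level $0$ in $I$. ∎

### 3.8. Proof of Proposition 4

We show that arbitrarily faint stripes can deflect trajectories, and use them to focus traffic on the window.

**Periodic intensities.** Let $\varphi\ge0$ be continuous, $1$-periodic and supported within distance $\eta<1/14$ of the integers. For $\epsilon\in[0,1]$, consider the intensity $a_\epsilon(y)=1+\epsilon\varphi(y_2-y_1)$ on $\mathbb R^2$. Lemma 10 applies with a common $\kappa$.

The renewal points, read through $y_2-y_1$ modulo $1$, form a Markov chain with a density bounded below. The state of this chain determines the law of the next increment, which has exponential moments. Therefore $Y_n/n$ converges to a vector $v^\epsilon$ with $v_1^\epsilon>0$, and deviations of order $n$ have exponentially small probability.

For complex $\epsilon'$ near $\epsilon$, the block densities satisfy $|w_{a_{\epsilon'}}|\le w_{a_\epsilon}e^{C|\epsilon'-\epsilon|\beta}$. So the transition operator and the mean increment are analytic in $\epsilon$. The eigenvalue $1$ is simple and isolated. Hence the invariant law, and with it $v^\epsilon$, is real-analytic on $[0,1]$.

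**Nonzero drift.** We choose $\varphi$ so that $v_2^1\ne0$. For $\epsilon=1$, view the nodes as a background of intensity $1$ together with stripes around the lines $y_2-y_1=k$. Call $(k,j)\in\mathbb Z^2$ *good* if the following two conditions hold.

- No background node satisfies $j\le y_1\le j+2$ and $|y_2-y_1-k|\le7\eta$.
- Every open subinterval of $[j,j+2]$ of length $\eta$ contains the level of a node of stripe $k$.

These events are independent for different $k$. They have probability at least $15/16$ if $\eta$ is small and then $\int_0^1\varphi$ is large.

Suppose a link $[y,z]$ contains a point $w$ with $|w_2-w_1-k|\le\eta$, and $(k,\lfloor w_1\rfloor)$ is good. Some node lies ahead of $w$ within distance $4\eta$, so $\|z-w\|\le4\eta$. Thus $z$ is a node of stripe $k$. By induction, a trajectory that meets line $k$ follows stripe $k$ until it reaches a bad pair $(k,j)$.

If $v_2^1=0$, the trajectory from $o$ meets the lines $-1,\dots,-n-1$ before level $2n$ with probability tending to one. This requires bad pairs $(-i,j_i)$ with $0\le j_1\le\dots\le j_n\le2n$. That event has probability at most $\binom{3n}n16^{-n}\to0$, so $v^1_2\neq0$.

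By analyticity, there are $\epsilon_n\downarrow0$ with $v_2^{\epsilon_n}\ne0$ and $a_{\epsilon_n}\le2$. Let $\tilde a_n$ be $a_{\epsilon_n}$ or its reflection in the horizontal axis, chosen so that trajectories have slope $-b_n<0$.

**Construction.** Let $s_0=2$, and let $s_n$ increase rapidly. On $-1/s_{n-1}\le y_1\le-1/s_n$, put
$$\lambda(y)=1+\iota_n(y_1)\big(\tilde a_n(s_ny_1,s_n|y_2|)-1\big).$$
Here $\iota_n$ is a continuous $[0,1]$-valued cutoff that vanishes at both ends of the interval and equals one at distance at least $1/s_n$ from them. Put $\lambda=1$ elsewhere. Since $\epsilon_n\to0$, this function is continuous.

Take $s=s_n$ and $r=s_n/s_{n-1}$. The intensity equals $\tilde a_n(y_1,|y_2|)$ on $-r+1\le y_1\le-2$. Use tameness, the deviation bound above, and a union bound over starting nodes. With probability tending to one as $s_n\to\infty$, every stretch of trajectory in
$$\{-3r/4\le y_1\le-2\ell,\ \ell<|y_2|<r\}$$
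that gains $\tau$ in level increases $|y_2|$ by at most $C_n\ell-b_n\tau/2$. The estimates are uniform in the later choices $s_{n+1},s_{n+2},\dots$.

Consequently, all nodes with $-3r/4\le y_1\le-r/2$ and $|y_2|\le\min(1,b_n)r/8$ send their traffic across level $0$ within distance $C_n'\ell$ of $o$. For large $s_n$ this lies inside $I$. The traffic through $I$ is then at least $c_ns_n^2$, where $c_n>0$ does not depend on $s_n$.

Since $g=o(s)$, we can choose $s_n$ so large that the traffic exceeds $ns_ng(s_n)$ with probability at least $1-1/n$. By Section 3.3, $\mathbb E\#\Xi_s(x)\asymp g(s)$. Hence $\Phi_{s_n}(x)\to\infty$ in probability. ∎
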